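\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{Sharp asymptotics of spectral quantities of Zakharov--Shabat operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Zakharov--Shabat operators on the circle with a complex potential in $H^s$, where $s\ge0$ is any real number, we expand the periodic and Dirichlet eigenvalues up to errors of order $|n|^{-2s}$. In the selfadjoint case we obtain the gap lengths up to errors of order $|n|^{-3s}$. For $s>0$ the estimates are uniform on bounded sets and both exponents are optimal.
\end{abstract}

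\section{Introduction}
This paper concerns the large eigenvalues of the Zakharov--Shabat (ZS) operator
\[
L(\varphi)=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix},
\]
the Lax operator of the cubic NLS equation. Let $H^s$ be the space of $1$-periodic distributions with $\|f\|_s^2:=\sum_k\jb k^{2s}|\hat f(k)|^2<\infty$, where $\jb k=1+|k|$. We take $\varphi=(\varphi_1,\varphi_2)$ in $H^s_c:=H^s\times H^s$ with $s\ge0$ real. The subspace $H^s_r$ is defined by $\varphi_2=\overline{\varphi_1}$; on it $L(\varphi)$ is selfadjoint. We abbreviate
\[
u_n:=\hat\varphi_1(-n),\qquad v_n:=\hat\varphi_2(n).
\]

Let $M(x,\lambda)$ solve $L(\varphi)M=\lambda M$, $M(0,\lambda)=I$. Write $\Delta(\lambda)$ for the trace of $M(1,\lambda)$ and $\delta(\lambda)$ for the sum of its off-diagonal entries. The periodic eigenvalues $\lambda_n^\pm$ on $[0,2]$ are the zeros of $\Delta^2-4$. The Dirichlet eigenvalues $\mu_n$ belong to the conditions $F_1(0)=F_2(0)$, $F_1(1)=F_2(1)$. The zeros of $\dot\Delta=\partial_\lambda\Delta$ are denoted by $\dot\lambda_n$. These sequences are ordered lexicographically, with multiplicities, and indexed so that they equal $n\pi+o(1)$; see \cite{GK}. Put $\tau_n=(\lambda_n^++\lambda_n^-)/2$ and $\gamma_n=\lambda_n^+-\lambda_n^-$.

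We write $x_n=\ell^p_n/|n|^r$ if $(|n|^rx_n)_{|n|\ge n_0}\in\ell^p$ for some $n_0$, and $x_n=\ell^{1+}_n/|n|^r$ if this holds for every $p>1$. An estimate holds \emph{uniformly} if $n_0$ and the norm are bounded on each set of potentials that is bounded in $H^s_c$ and relatively compact in $H^0_c$. For $s>0$ these are simply the bounded sets of $H^s_c$.

For integers $s\ge1$, Kappeler, Schaad and Topalov \cite{KST1} proved that, uniformly,
\[
\mu_n=n\pi+\sum_{k=1}^{s+1}\frac{c_k}{n^k}+\frac{u_n+v_n}2+\frac{\ell^2_n}{|n|^{s+1}},
\]
with $c_1=\frac1{2\pi}\int_0^1\varphi_1\varphi_2\,dx$ and further recursively defined functionals $c_k$. They obtained the same remainder for $\tau_n$ and $\dot\lambda_n$. For $\lambda_n^\pm$ their remainder is $\ell^2_n/|n|^{s+1/2}$ on $H^s_c$ and $\ell^4_n/|n|^{s+1}$ on $H^s_r$.

We show that the expansions continue to order $2s$, for every real $s\ge0$, and no further. Each $c_k$ with $k<2s+1$ turns out to extend continuously from smooth potentials to $H^s_c$, and we put
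\begin{equation}\label{nu}
\nu_n:=n\pi+\sum_{1\le k<2s+1}\frac{c_k}{n^k}.
\end{equation}
The Fourier coefficients have to be replaced by explicit oscillatory integrals $u_n^*,v_n^*$, defined in \eqref{star}. For $s\le1/2$ one has $u_n^*=u_n$ and $v_n^*=v_n$. For $s>1/2$,
\begin{equation}\label{first}
u_n^*=u_n+\frac{\widehat{\chi\varphi_1}(-n)}{2\pi n}+\frac{\ell^2_n}{|n|^{s+2}},\qquad
v_n^*=v_n-\frac{\widehat{\chi\varphi_2}(n)}{2\pi n}+\frac{\ell^2_n}{|n|^{s+2}},
\end{equation}
where $\chi(x):=\varphi_1(0)-\varphi_2(0)-2i\int_0^x(\varphi_1\varphi_2-2\pi c_1)\,dy$ lies in $H^{s+1}$.

\begin{thm}\label{T1}
For $\varphi\in H^s_c$ with $s\ge0$, uniformly,
\begin{itemize}
\item[(i)] $\displaystyle\mu_n=\nu_n+\frac{u_n^*+v_n^*}2+\frac{\ell^{1+}_n}{|n|^{2s}}$;
\item[(ii)] $\displaystyle\tau_n=\nu_n+\frac{\ell^{1+}_n}{|n|^{2s}}$ \ and \ $\displaystyle\dot\lambda_n=\nu_n+\frac{\ell^{1+}_n}{|n|^{2s}}$.
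\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Let $s\ge0$.
\begin{itemize}
\item[(i)] For $\varphi\in H^s_c$, uniformly,
\begin{gather*}
\gamma_n^2=4\Big(u_n^*+\frac{\ell^2_n}{|n|^{3s}}\Big)\Big(v_n^*+\frac{\ell^2_n}{|n|^{3s}}\Big),\\
\{\lambda_n^+,\lambda_n^-\}=\Big\{\nu_n\pm\sqrt{u_n^*v_n^*}+\frac{\ell^2_n}{|n|^{2s}}\Big\}.
\end{gather*}
\item[(ii)] For $\varphi\in H^s_r$ one has $v_n^*=\overline{u_n^*}$ and, uniformly,
\[
\gamma_n=2|u_n^*|+\frac{\ell^2_n}{|n|^{3s}},\qquad \lambda_n^\pm=\nu_n\pm|u_n^*|+\frac{\ell^{1+}_n}{|n|^{2s}}.
\]
\end{itemize}
\end{thm}

\noindent In terms of the unmodified Fourier coefficients this gives the following.

\begin{cor}\label{C1}
Let $s\ge0$. Uniformly on $H^s_c$,
\begin{align*}
\mu_n&=\nu_n+\frac{u_n+v_n}2+\frac{\ell^2_n}{|n|^{s+\min(s,1)}},\\
\{\lambda_n^+,\lambda_n^-\}&=\Big\{\nu_n\pm\sqrt{u_nv_n}+\frac{\ell^2_n}{|n|^{s+\min(s,1/2)}}\Big\},
\end{align*}
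and uniformly on $H^s_r$,
\[
\lambda_n^\pm=\nu_n\pm|u_n|+\frac{\ell^2_n}{|n|^{s+\min(s,1)}},\qquad
\gamma_n=2|u_n|+\frac{\ell^2_n}{|n|^{s+\min(2s,1)}}.
\]
\end{cor}

\begin{rem}
For integers $s\ge1$ the last line replaces the $\ell^4$ remainders of \cite{KST1} by $\ell^2$ remainders. It also shows that $\gamma_n-2|u_n|$ gains a full derivative as soon as $s\ge1/2$.
\end{rem}

\noindent The values of $\Delta$ and $\delta$ at $\mu_n$, which enter the study of the Birkhoff map \cite{KST2}, can be determined to the same order.

\begin{thm}\label{T3}
For $\varphi\in H^s_c$ with $s\ge0$, uniformly,
\[
\Delta(\mu_n)=2(-1)^n+\frac{\ell^1_n}{|n|^{2s}},\qquad
\delta(\mu_n)=(-1)^ni\,\vartheta_n(u_n^*-v_n^*)+\frac{\ell^{1+}_n}{|n|^{2s}},
\]
where $\vartheta_n=1+O(n^{-2})$ is given by \eqref{star}.
\end{thm}

\noindent Our last result says that the eigenvalue estimates cannot be improved.

\begin{thm}\label{T4}
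Let $s>0$.
\begin{itemize}
\item[(i)] Take any formula for $\mu_n,\tau_n,\dot\lambda_n$ or $\lambda_n^\pm$ in Theorems \ref{T1} and \ref{T2}, or any formula of Corollary \ref{C1}, and let $|n|^r$ be the denominator of its remainder. There is a potential in the space concerned for which the remainder is not $O(|n|^{-r-\epsilon})$ for any $\epsilon>0$.
\item[(ii)] Nowhere in Theorems \ref{T1} and \ref{T2} can $\ell^{1+}$ be replaced by $\ell^1$.
\item[(iii)] The difference $\gamma_n-2|u_n^*|$ is not $o(|n|^{-3s})$ uniformly on bounded sets of $H^s_r$.
\end{itemize}
\end{thm}

\begin{rem}
In particular, the exponent $s+1/2$ found in \cite{KST1} for complex potentials is optimal as long as $\sqrt{u_nv_n}$ is used. We make no optimality claim for Theorem \ref{T3} or for the summability index of the $\ell^2$ remainders.
\end{rem}

The proofs rest on two exact changes of variables, carried out in Section \ref{S2}. The first turns $L(\varphi)-\lambda$ into another ZS operator, whose potential has size $|\lambda|^{-N}$ in $H^{s-N}$. Here $N$ is the integer \emph{nearest} to $s$, so the new potential may be a distribution. The second reduces this operator to constant coefficients for $\lambda$ near $n\pi$. By parity, the diagonal errors are then quadratic in the new potential and the off-diagonal errors are cubic. This accounts for the exponents $2s$ and $3s$. Section \ref{S3} contains the proofs of the asymptotics and Section \ref{S4} the examples.

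\medskip\noindent{\em Related work:}
The closest work is \cite{KST1}. From it, and ultimately from Marchenko \cite{Ma}, we take the truncated Riccati series $\alpha,\beta$ below. Our identity $[g_1]=[g_2]$ is a variant of the vanishing lemma of \cite{KST1}. As reported there, selfadjoint periodic asymptotics of order $s+1$ for integer $s$ are stated without proof in \cite{Ma}.

Weighted estimates of gaps by Lyapunov--Schmidt reduction are due to Gr\'ebert and Kappeler \cite{GK1} and to Djakov and Mityagin \cite{DM1}; see \cite{KM} for Fourier--Lebesgue potentials. Our equation $a^2=b^+b^-$ plays the role of their basic equation. Under nondegeneracy assumptions, \cite{DM2} gives the leading behaviour of $\gamma_n$ and $\mu_n-\lambda_n^+$ in terms of the infinite series in that equation. Fourier coefficients adapted to the gaps of Hill's operator were used by P\"oschel \cite{Po}.

A doubling of the exponent is known at low regularity for Sturm--Liouville operators with potentials in $W_2^{s-1}(0,1)$. Savchuk and Shkalikov \cite{SS} obtained the Dirichlet remainder $\ell^{1+}_n/n^{2s}$ for $0<s<1/2$. Hryniv and Mykytyuk \cite{HM} treated $0\le s\le1$, and the exponent $\min(3s,s+1)$ also occurs in their work. For $s\le1$, our Dirichlet estimate is the ZS counterpart of these results. For asymptotics of solutions of Dirac systems see \cite{GR,LM}. We know of no earlier expansion of the ZS spectra to order $2s$ when $s>1$.

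\medskip\noindent{\em Notation:}
We write $[f]=\hat f(0)$, $R=\operatorname{diag}(i,-i)$ and $E_\lambda(x)=e^{-\lambda xR}$. The off-diagonal matrices with entries $\varphi_1,\varphi_2$ and $\psi_1,\psi_2$ are $\Phi$ and $\Psi$. Constants in $O(\cdot)$ and $\lesssim$, and thresholds for $|n|$ and $|\lambda|$, are uniform in the above sense. We use freely that multiplication $H^r\times H^{r'}\to H^{r'}$ is bounded if $r>1/2$ and $|r'|\le r$. By density, the product and chain rules hold in $H^r$, $r>1/2$.

\section{Special solutions}\label{S2}
The equation $L(\varphi)F=\lambda F$ reads $F'=(-\lambda R+R\Phi)F$. Write
\[
s=N+\sigma,\qquad N\in\mathbb Z_{\ge0},\quad -\tfrac12<\sigma\le\tfrac12,
\]
and put $\iota=1$ if $\sigma>0$ and $\iota=0$ otherwise.

We first define a matrix $S(x,\lambda)$, a number $\theta(\lambda)$ and a potential $\psi(x,\lambda)$. If $N=0$, set $S=I$, $\theta=\lambda$, $\psi=\varphi$. If $N\ge1$, set $\alpha_1=\varphi_2$, $\beta_1=\varphi_1$ and, for $1\le k\le N$,
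\[
\alpha_{k+1}=-i\alpha_k'+\varphi_1\sum_{l=1}^{k-1}\alpha_l\alpha_{k-l},\qquad
\beta_{k+1}=i\beta_k'+\varphi_2\sum_{l=1}^{k-1}\beta_l\beta_{k-l}.
\]
For large $|\lambda|$ let
\begin{align*}
\alpha&=\sum_{k=1}^N\frac{\alpha_k}{(2\lambda)^k},&\beta&=\sum_{k=1}^N\frac{\beta_k}{(2\lambda)^k},\qquad d=1-\alpha\beta,\\
f_1&=\varphi_1+i\beta'-2\lambda\beta+\varphi_2\beta^2,& f_2&=\varphi_2-i\alpha'-2\lambda\alpha+\varphi_1\alpha^2,\\
g_1&=\varphi_1\alpha+\beta f_2/d,& g_2&=\varphi_2\beta+\alpha f_1/d.
\end{align*}
Let $G_j$ be the primitive of $g_j-[g_j]$ that vanishes at $x=0$, and let $\alpha^0,\beta^0$ be the values of $\alpha,\beta$ at $x=0$. Put
\[
D_1=(1-\beta^0)e^{iG_1},\qquad D_2=(1-\alpha^0)e^{-iG_2},\qquad \omega=D_2/D_1,
\]
\begin{equation}\label{gauge}
S=\begin{pmatrix}1&\beta\\ \alpha&1\end{pmatrix}\begin{pmatrix}D_1&0\\0&D_2\end{pmatrix},\qquad
\theta=\lambda-[g_1],\qquad \psi=\Big(\frac{\omega f_1}{d},\frac{f_2}{\omega d}\Big).
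\end{equation}
In both cases write $P_k(\lambda)=\hat\psi_1(-k)$ and $Q_k(\lambda)=\hat\psi_2(k)$.

\begin{lem}\label{L1}
For $|\lambda|$ large the following holds.
\begin{itemize}
\item[(i)] The functions $\theta-\lambda\in\mathbb C$ and $\lambda^N\psi\in H^\sigma_c$ are bounded and analytic in $(1/\lambda,\varphi)$, including at $1/\lambda=0$, and $\theta-\lambda=O(1/\lambda)$.
\item[(ii)] $S$ is invertible with entries in $H^{\sigma+1}$, the vector $(1,1)^T$ is an eigenvector of $S(0,\lambda)$, and
\[
S'=(-\lambda R+R\Phi)S-S(-\theta R+R\Psi).
\]
\item[(iii)] If $\varphi\in H^s_r$ and $\lambda$ is real, then $\theta$ is real and $\psi_2=\overline{\psi_1}$.
\item[(iv)] There are $w_k\ge0$, independent of $\lambda$, such that
\[
|P_k|+|Q_k|\le|\lambda|^{-N}w_k,\qquad \sum_kW_k^2\lesssim1,\quad\text{where } W_k:=\jb k^\sigma w_k.
\]
\item[(v)] If $N\ge1$, then uniformly for $|k|\le|\lambda|\le10|k|$,
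\begin{align*}
P_k&=\Big(\frac{k\pi}\lambda\Big)^N\Big(u_k+\frac{\widehat{\chi\varphi_1}(-k)}{2\lambda}\Big)+\frac{\ell^2_k}{|k|^{s+2}},\\
Q_k&=\Big(\frac{k\pi}\lambda\Big)^N\Big(v_k-\frac{\widehat{\chi\varphi_2}(k)}{2\lambda}\Big)+\frac{\ell^2_k}{|k|^{s+2}}.
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
For $N=0$ take $w_k=|u_k|+|v_k|$; there is nothing else to prove. Let $N\ge1$.

(i) By induction, for $1\le k\le N+1$,
\begin{equation}\label{reg}
\beta_k\in H^{s-k+1},\qquad \beta_k-(i\partial_x)^{k-1}\varphi_1\in H^{s-k+3},
\end{equation}
and likewise for $\alpha_k$ with $(-i\partial_x)^{k-1}\varphi_2$. Hence $\alpha,\beta$ are $O(1/\lambda)$ in the algebra $H^{\sigma+1}$. This algebra acts on $H^\sigma$ because $\sigma>-1/2$. The recursion cancels the powers $\lambda^0,\dots,\lambda^{1-N}$ in $f_1$. Thus $(2\lambda)^Nf_1-\beta_{N+1}$ is a polynomial in $1/\lambda$ without constant term and with coefficients in $H^{\sigma+1}$, and so is $(2\lambda)^Nf_2-\alpha_{N+1}$. Consequently $g_j\in H^\sigma$ and $G_j,D_j^{\pm1},d^{\pm1}\in H^{\sigma+1}$ are bounded analytic functions of $(1/\lambda,\varphi)$, and
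\begin{equation}\label{g}
g_j=\frac{\varphi_1\varphi_2}{2\lambda}+O(\lambda^{-2})\quad\text{in }H^\sigma.
\end{equation}
This proves (i).

(ii) Let $S_0$ be the first factor of $S$ in \eqref{gauge}. Multiplying out gives
\[
S_0^{-1}\big((-\lambda R+R\Phi)S_0-S_0'\big)=
\begin{pmatrix}-i\lambda+ig_1& if_1/d\\ -if_2/d& i\lambda-ig_2\end{pmatrix}.
\]
Taking traces, $i(g_1-g_2)=-(\log d)'$. Since $d$ is close to $1$, its logarithm is periodic, so $[g_1]=[g_2]$. The second factor of $S$ therefore turns the diagonal into $-\theta R$ and the off-diagonal part into $R\Psi$. Finally, $S(0,\lambda)(1,1)^T=(1-\alpha^0\beta^0)(1,1)^T$.

(iii) Here $\beta=\bar\alpha$, $f_2=\bar f_1$ and $g_2=\bar g_1$. So $d$, $[g_1]=[g_2]$ and $G_1+G_2$ are real, and $|\omega|=1$.

(iv) By (i), $(2\lambda)^N\psi_j=\sum_{m\ge0}\psi_{j,m}(2\lambda)^{-m}$ with $\|\psi_{j,m}\|_\sigma\lesssim\Lambda^m$ for some $\Lambda$. For $|\lambda|\ge\Lambda$ we may take
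\[
w_k=\sum_{m\ge0}(2\Lambda)^{-m}\big(|\hat\psi_{1,m}(-k)|+|\hat\psi_{2,m}(k)|\big).
\]

(v) By \eqref{g}, $\omega=1+\chi/(2\lambda)+O(\lambda^{-2})$, while $d=1+O(\lambda^{-2})$. Hence $\psi_{1,0}=\beta_{N+1}$ and $\psi_{1,1}-\chi\beta_{N+1}\in H^{\sigma+1}$. By \eqref{reg} and the Leibniz rule,
\[
\psi_{1,0}-(i\partial_x)^N\varphi_1\in H^{\sigma+2},\qquad \psi_{1,1}-(i\partial_x)^N(\chi\varphi_1)\in H^{\sigma+1}.
\]
The terms with $m\ge2$ contribute $O(|\lambda|^{-N-2}w_k)$ to $P_k$. This gives the formula for $P_k$. For $Q_k$ replace $\omega$ by $\omega^{-1}$ and $i\partial_x$ by $-i\partial_x$.
\end{proof}

We can now define the terms of the expansions. Put
\[
\Theta=\theta\quad\text{if }\iota=0,\qquad\qquad \Theta=\theta-\frac{[\psi_1\psi_2]}{2\theta}\quad\text{if }\iota=1.
\]
Since $2N+1\ge2s$,
\begin{equation}\label{Theta}
\Theta-\theta=O(|\lambda|^{-2s}),\qquad \dot\Theta-\dot\theta=O(|\lambda|^{-2s-1}).
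\end{equation}
The function $\Theta-\lambda$ is analytic at infinity and vanishes there. So $\Theta$ is invertible near infinity, and $\Theta^{-1}(n\pi)-n\pi$ is a convergent power series in $1/n$ without constant term. For $k<2s+1$ we define $c_k$ as its $k$-th coefficient. It is continuous on $H^s_c$ and real on $H^s_r$, and in Section \ref{S3} we identify it with the $c_k$ of \cite{KST1}. With $\nu_n$ as in \eqref{nu},
\begin{equation}\label{inv}
\Theta^{-1}(n\pi)=\nu_n+O(|n|^{-2s-1}).
\end{equation}
Finally, set
\begin{equation}\label{star}
\begin{gathered}
\vartheta_n=\dot\theta(\nu_n),\qquad u_n^*=\frac1{\vartheta_n}\int_0^1\psi_1(x,\nu_n)e^{2\pi inx}dx,\\
v_n^*=\frac1{\vartheta_n}\int_0^1\psi_2(x,\nu_n)e^{-2\pi inx}dx.
\end{gathered}
\end{equation}
The integrals are the Fourier coefficients $P_n(\nu_n)$ and $Q_n(\nu_n)$. Both $\vartheta_n$ and $\nu_n/(n\pi)$ are $1+O(n^{-2})$, so Lemma \ref{L1}(v) gives \eqref{first}. By Lemma \ref{L1}(iii), $v_n^*=\overline{u_n^*}$ on $H^s_r$.

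\medskip
For the second change of variables fix $1<p\le2$ and choose $t$ with
\begin{equation}\label{t}
\max(-\sigma,\tfrac25)<t<\tfrac12,\qquad (4t-1)p>1.
\end{equation}
The errors will be measured by three sequences, which are estimated in Appendix A:
\begin{gather*}
\varepsilon_n=\frac1{|n|^N}\Big(\sum_k\frac{w_k^2}{\jb{n-k}^{2t}}\Big)^{1/2},\qquad
\xi_n=\frac1{|n|^N}\sum_k\frac{w_k}{\jb{n-k}},\\
\Sigma_n=\frac1{|n|^{3N}}\sum_{k,m}\frac{w_kw_{k+m-n}w_m}{\jb{n-k}\jb{n-m}}.
\end{gather*}

\begin{prop}\label{P1}
There is $0<r<1/2$ such that, for large $|n|$ and $\lambda\in U_n:=\{|\lambda-n\pi|\le r\}$, the equation $L(\varphi)F=\lambda F$ has a fundamental matrix
\[
F=S\,E_{n\pi}\,(I+X)\,e^{xA},\qquad A=\begin{pmatrix}-ia&ib^+\\-ib^-&ia\end{pmatrix}.
\]
Here $X$ has entries in $H^{1-t}$, $A$ is independent of $x$, and both are analytic in $\lambda$. On $U_n$,
\begin{gather*}
|X(0)|\lesssim\min(\varepsilon_n,\ \xi_n+\varepsilon_n^2),\qquad a=\theta-n\pi-h+O(\varepsilon_n^4),\\
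b^+=P_n+K^++O(\varepsilon_n^5),\qquad b^-=Q_n+K^-+O(\varepsilon_n^5).
\end{gather*}
The terms $h=O(\varepsilon_n^2)$ and $K^\pm=O(\varepsilon_n^3)$ are given by
\begin{align*}
h&=\sum_{k\ne n}\frac{P_kQ_k}{2(\theta-k\pi)},\\
K^+&=\sum_{k\ne n}\frac{P_k}{4\pi(n-k)}\Big(\sum_{m\ne n}\frac{Q_{k+m-n}P_m}{\theta-m\pi}+\frac{Q_kP_n}{\theta-k\pi}\Big),
\end{align*}
and $K^-$ is obtained from $K^+$ by exchanging $P$ and $Q$.
\end{prop}

\begin{proof}
Put $z=\theta-n\pi$ and $V=E_{n\pi}^{-1}R\Psi E_{n\pi}$. The matrix $V$ is off-diagonal, with
\[
V_{12}=i\sum_kP_ke^{2\pi i(n-k)x},\qquad V_{21}=-i\sum_kQ_ke^{2\pi i(k-n)x},
\]
so $\|V\|_{-t}\lesssim\varepsilon_n$. Since $H^{\sigma+1}\subset H^{1-t}$, Lemma \ref{L1}(ii) shows that the continuous matrix $F$ solves the equation in the sense of distributions, hence in the usual sense, provided that $Y=I+X$ satisfies
\begin{equation}\label{Y}
Y'=(-zR+V)Y-YA.
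\end{equation}
We require $[X]=0$. Then \eqref{Y} is equivalent to $A=-zR+[V+VX]$ together with
\begin{equation}\label{X}
X'+z(RX-XR)-V-VX+(I+X)[V+VX]=0.
\end{equation}

Regard $z\in\mathbb C$ and the off-diagonal matrix $V\in H^{-t}$ as free parameters. The left side of \eqref{X} is a continuous polynomial in $(X,z,V)$. It sends mean zero $X\in H^{1-t}$ to mean zero elements of $H^{-t}$, and its $X$-derivative at the origin is the isomorphism $\partial_x$. By the implicit function theorem there is a unique small solution $X(z,V)$. It is analytic and bounded for $|z|,\|V\|_{-t}<3r$ with some $0<r<1/2$, and $X(z,0)=0$. As $\varepsilon_n\to0$ by Lemma \ref{LA}, this applies to our $z,V$ for $\lambda\in U_n$ and large $|n|$, and $Y$ is uniformly close to $I$. From \eqref{Y} we get $(\det Y)'=-\operatorname{tr}A\,\det Y$. Taking means gives $\operatorname{tr}A=0$.

Conjugation by $R$ changes the sign of off-diagonal matrices, so uniqueness gives $X(z,-V)=RX(z,V)R^{-1}$. Hence the homogeneous terms $X_j,A_j$ of degree $j$ in $V$ are diagonal for even $j$ and off-diagonal for odd $j$. By Cauchy's estimate, each of them is $O(\|V\|_{-t}^j)$, and so is the sum of all terms of degree at least $j$.

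It remains to compute the first terms. In degree one, \eqref{X} reads $X_1'+z(RX_1-X_1R)=V-[V]$, so
\[
(X_1)_{12}=\sum_{k\ne n}\frac{P_ke^{2\pi i(n-k)x}}{2(\theta-k\pi)},\qquad
(X_1)_{21}=\sum_{k\ne n}\frac{Q_ke^{2\pi i(k-n)x}}{2(\theta-k\pi)}.
\]
Since $|\theta-k\pi|\ge|n-k|$, we get $X_1(0)=O(\xi_n)$. Moreover $A_0=-zR$, $A_1=[V]$ and $A_2=[VX_1]=hR$. In degree two, $X_2'=VX_1-[VX_1]-X_1[V]$. Thus the Fourier coefficient of $(X_2)_{22}$ of index $k-n\ne0$ is
\[
\frac1{4\pi(n-k)}\Big(\sum_{m\ne n}\frac{Q_{k+m-n}P_m}{\theta-m\pi}+\frac{Q_kP_n}{\theta-k\pi}\Big).
\]
The coefficient of $(X_2)_{11}$ of index $n-k$ is the same with $P,Q$ exchanged. Therefore $A_3=[VX_2]$ has the entries $iK^+$ and $-iK^-$.
\end{proof}

Let $\E_n$ stand for any term that is both $\ell^2_n/|n|^{3s}$ and $\ell^p_n/|n|^{2s}$.

\begin{prop}\label{P2}
With remainders measured by their suprema over $U_n$,
\begin{gather*}
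a=\Theta-n\pi+\frac{\ell^p_n}{|n|^{2s}},\qquad X(0)=\frac{\ell^{2p}_n}{|n|^s},\\
b^+=P_n+\E_n,\qquad b^-=Q_n+\E_n.
\end{gather*}
\end{prop}

\begin{proof}
For $\iota=1$ use $[\psi_1\psi_2]=\sum_kP_kQ_k$ and $\frac1{\theta-k\pi}-\frac1\theta=\frac{k\pi}{\theta(\theta-k\pi)}$. For either value of $\iota$ we then have
\begin{equation}\label{a}
\begin{gathered}
a=\Theta-n\pi-\tilde h+O(\varepsilon_n^4+|n|^{-2s-1}),\\
\tilde h:=\sum_{k\ne n}\Big(\frac{k\pi}\theta\Big)^{\iota}\frac{P_kQ_k}{2(\theta-k\pi)}.
\end{gathered}
\end{equation}
Since $0\le\iota-2\sigma<1$, the $k$-th term of $\tilde h$ is at most a constant times
\begin{equation}\label{term}
\frac{W_k^2}{|n|^{2s}\jb{n-k}}\Big(\frac{\jb k}{|n|}\Big)^{\iota-2\sigma}
\lesssim\frac{W_k^2}{|n|^{2s}}\Big(\frac1{\jb{n-k}}+\frac1{|n|}\Big).
\end{equation}
Young's inequality gives $\tilde h=\ell^p_n/|n|^{2s}$. By Lemma \ref{LA}, $\xi_n+\varepsilon_n^2=\ell^{2p}_n/|n|^s$, and hence $\varepsilon_n^4=\ell^p_n/|n|^{2s}$. This proves the claims on $a$ and $X(0)$.

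The same lemma now gives $\varepsilon_n^5=\E_n$. If $\iota=0$, then $\varepsilon_n=\ell^{2p}_n/|n|^s$, so $K^\pm=O(\varepsilon_n^3)=\E_n$. If $\iota=1$, the formula for $K^\pm$ and Lemma \ref{LA}(iii) give $K^\pm=O(\Sigma_n)=\E_n$.
\end{proof}

\section{Proof of the main results}\label{S3}
We use the counting lemmas of \cite[Lemmas 5.2, 6.4, 6.5]{GK}. They state that for large $|n|$ the disc $|\lambda-n\pi|<\pi/4$ contains $\mu_n$, $\lambda_n^\pm$ and $\dot\lambda_n$, and no other Dirichlet eigenvalues, zeros of $\Delta^2-4$, or zeros of $\dot\Delta$, counted with multiplicity. The threshold for $|n|$ is locally uniform on $H^0_c$, hence uniform in our sense.

Since $S$ and $X$ are periodic, Proposition \ref{P1} gives on $U_n$
\begin{equation}\label{M}
M(1,\lambda)=(-1)^nCe^AC^{-1},\qquad C=S(0,\lambda)(I+X(0)).
\end{equation}
In particular,
\begin{equation}\label{Delta}
\Delta=2(-1)^n\cos\sqrt{a^2-b^+b^-}.
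\end{equation}
The functions $a-(\lambda-n\pi)$, $b^\pm$ and $X(0)$ tend to zero uniformly on $U_n$. By Rouch\'e's theorem and the maximum principle,
\[
a=(\lambda-\zeta_n)a_*,\qquad \zeta_n-n\pi\to0,\qquad \sup_{U_n}|a_*-1|\to0.
\]
Proposition \ref{P2}, \eqref{inv}, \eqref{Theta} and Cauchy's estimate show that
\begin{equation}\label{zeta}
\zeta_n=\nu_n+\frac{\ell^p_n}{|n|^{2s}},\qquad a_*(\zeta_n)=\dot a(\zeta_n)=\vartheta_n+\frac{\ell^p_n}{|n|^{2s}}.
\end{equation}
Put $B^\pm=b^\pm/a_*$ and $e_n=\sup_{U_n}(|b^+|+|b^-|)$. By Lemma \ref{L1}(iv) and Proposition \ref{P2}, both $e_n$ and $\sup_{U_n}(|P_n|+|Q_n|)$ are $\ell^2_n/|n|^s$. The product of such a term with $\ell^p_n/|n|^{2s}$ is of type $\E_n$. So \eqref{zeta} and Cauchy's estimate give
\begin{equation}\label{B}
\begin{aligned}
b^+(\zeta_n)&=\vartheta_nu_n^*+\E_n,&\qquad B^+(\zeta_n)&=u_n^*+\E_n,\\
b^-(\zeta_n)&=\vartheta_nv_n^*+\E_n,& B^-(\zeta_n)&=v_n^*+\E_n.
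\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By Lemma \ref{L1}(ii), $C^{-1}(1,1)^T$ is a multiple of $(1,y)^T$, where $y=1+O(|X(0)|)$ is analytic on $U_n$. By Rouch\'e's theorem, the equation $2a=b^+y+b^-/y$ has one solution in $U_n$. There $(1,y)^T$ is an eigenvector of $A$ with eigenvalue
\[
\eta_n=\tfrac i2\,(b^+y-b^-/y).
\]
By \eqref{M}, at this point
\begin{equation}\label{eig}
M(1,\lambda)(1,1)^T=(-1)^ne^{\eta_n}(1,1)^T,
\end{equation}
so the solution is $\mu_n$. Thus $\mu_n-\zeta_n=\frac12(B^+y+B^-/y)|_{\mu_n}=O(e_n)$, and Cauchy's estimate yields
\begin{equation}\label{mu}
\mu_n=\zeta_n+\frac{B^+(\zeta_n)+B^-(\zeta_n)}2+O\Big(e_n^2+e_n\sup_{U_n}|X(0)|\Big).
\end{equation}
By H\"older's inequality the error is $\ell^p_n/|n|^{2s}$. Now use \eqref{zeta} and \eqref{B}, and recall that $p\in(1,2]$ was arbitrary.

(ii) By \eqref{Delta}, the two zeros of $(\lambda-\zeta_n)^2-B^+B^-$ in $U_n$ are $\lambda_n^\pm$. Lemma \ref{LB} gives
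\begin{equation}\label{gap}
\begin{gathered}
\tau_n=\zeta_n+O(e_n^2),\\
\gamma_n^2=4\big(B^+(\zeta_n)+O(e_n^3)\big)\big(B^-(\zeta_n)+O(e_n^3)\big).
\end{gathered}
\end{equation}
On $|\lambda-n\pi|\le r/2$ we have $\partial_\lambda(a^2-b^+b^-)=2a_*\dot a\,(\lambda-\zeta_n)+O(e_n^2)$, with $a_*\dot a\to1$. This function has a zero there, which by \eqref{Delta} is $\dot\lambda_n$. Hence
\begin{equation}\label{dot}
\dot\lambda_n=\zeta_n+O(e_n^2).
\end{equation}
Since $e_n^2=\ell^1_n/|n|^{2s}$, (ii) follows from \eqref{zeta}.

It remains to identify the coefficients. For smooth $\varphi$, \cite[Theorem 1.3]{KST1} gives an asymptotic series $\tau_n\sim n\pi+\sum_{k\ge1}c_k'n^{-k}$. By (ii),
\[
\sum_{1\le k<2s+1}(c_k-c_k')n^{-k}=\frac{\ell^{1+}_n}{|n|^{2s}}.
\]
If $k<2s+1$, then $|n|^{2s-k}$ is not in $\ell^p$ for $p$ close to $1$. So $c_k=c_k'$ for these $k$, and $c_k$ is the continuous extension of $c_k'$ to $H^s_c$.
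\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{gap} and \eqref{B},
\begin{equation}\label{fact}
\gamma_n^2=4(u_n^*+\E_n)(v_n^*+\E_n).
\end{equation}
In particular $\gamma_n^2-4u_n^*v_n^*=\ell^1_n/|n|^{4s}$. Since $\min_\pm|x\pm y|^2\le|x^2-y^2|$, one choice of the root gives $\gamma_n=2\sqrt{u_n^*v_n^*}+\ell^2_n/|n|^{2s}$. As $\lambda_n^\pm=\tau_n\pm\gamma_n/2$, this proves (i).

On $H^s_r$ we have $\gamma_n\ge0$ and $|v_n^*|=|u_n^*|$. By \eqref{fact}, $\gamma_n/2$ is the geometric mean of two nonnegative numbers of the form $|u_n^*|+\E_n$, so it lies between them. Thus $\gamma_n=2|u_n^*|+\E_n$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By \eqref{first}, $u_n^*-u_n$ and $v_n^*-v_n$ are $\ell^2_n/|n|^{s+1}$. This gives the formula for $\mu_n$ and those on $H^s_r$. Together with \eqref{fact} it also gives $\gamma_n^2-4u_nv_n=\ell^1_n/|n|^{2s+\min(2s,1)}$. Take square roots as above.
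\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{eig} and $\det M=1$, $\Delta(\mu_n)=2(-1)^n\cosh\eta_n$. Adding the two components of \eqref{eig} gives $\Delta(\mu_n)+\delta(\mu_n)=2(-1)^ne^{\eta_n}$, so $\delta(\mu_n)=2(-1)^n\sinh\eta_n$. Now $\eta_n=O(e_n)$, and the argument for \eqref{mu} together with \eqref{B} gives $2\eta_n=i\vartheta_n(u_n^*-v_n^*)+\ell^p_n/|n|^{2s}$. Both formulas follow.
\end{proof}

\section{Optimality of the estimates}\label{S4}
Let $s>0$ and $\epsilon_0=\min(s,1/4)$. We first identify the term that stops the expansions at order $2s$.

\begin{lem}\label{L4}
One has $\theta(\zeta_n)-n\pi=O(|n|^{-2s})$ and
\[
\zeta_n-\nu_n=\frac1{2\pi}\sum_{0<|k-n|\le|n|^{1/2}}\frac{u_kv_k}{n-k}+O(|n|^{-2s-\epsilon_0}).
\]
\end{lem}

\begin{proof}
The first claim follows from $a(\zeta_n)=0$, Proposition \ref{P2} and \eqref{Theta}. By Lemma \ref{LA}(i) and $t>2/5$, we have $\varepsilon_n^4\lesssim|n|^{-4s}+|n|^{-2s-3/5}$. So \eqref{a}, \eqref{inv} and $\dot\Theta=1+O(\lambda^{-2})$ give
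\[
\zeta_n-\nu_n=\tilde h(\zeta_n)+O(|n|^{-2s-\epsilon_0}).
\]
By \eqref{term}, the terms of $\tilde h$ with $|k-n|>|n|^{1/2}$ add up to $O(|n|^{-2s-1/2})$. For the other terms, Lemma \ref{L1}(v) and the first claim give
\begin{align*}
(k\pi/\theta)^\iota P_kQ_k&=u_kv_k+O(|n|^{-2s-1/2}),\\
\theta-k\pi&=(n-k)\pi\big(1+O(|n|^{-2s})\big).
\end{align*}
Summing the errors over $k$ costs a factor $\log|n|$, which the choice of $\epsilon_0$ absorbs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For $j\ge1$ let $n_j=4^j$ and $\rho_j=j^{-1}n_j^{-s}$. Define $\varphi\in H^s_r$ by
\[
u_k=v_k=\rho_j\quad\text{for }k\in\{n_j-1,n_j-2\},\qquad u_k=v_k=0\quad\text{otherwise}.
\]
Below, $j$ is large.

\smallskip
{\em The exponent $2s$, and item (ii).} Let $n=n_j+m$ with $0\le m\le n_j^{\epsilon_0/2}$. Then $u_n=v_n=0$, so Lemma \ref{L1}(v) and Proposition \ref{P2} give $e_n\lesssim n^{-s-1}+n^{-3s}$. By \eqref{B}, \eqref{mu}, \eqref{gap}, \eqref{dot}, Theorem \ref{T2}(ii) and Lemma \ref{L4}, each of
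\[
\tau_n-\nu_n,\qquad\dot\lambda_n-\nu_n,\qquad\mu_n-\nu_n-\tfrac12(u_n^*+v_n^*),\qquad\lambda_n^\pm-\nu_n\mp|u_n^*|
\]
equals
\begin{equation}\label{spike}
\frac{\rho_j^2}{2\pi}\Big(\frac1{m+1}+\frac1{m+2}\Big)+O(n^{-2s-\epsilon_0}).
\end{equation}
The case $m=0$ shows that none of them is $O(|n|^{-2s-\epsilon})$. Multiplying \eqref{spike} by $n^{2s}$ and summing over $m$ gives at least a constant times $j^{-2}\log n_j\gtrsim1/j$. The sum over $j$ diverges, which proves (ii).

In each formula for $\lambda_n^\pm$ the mean of the two remainders is $\tau_n-\nu_n$. So (i) is proved for Theorems \ref{T1} and \ref{T2}. If $s\le1/2$, it is also proved for all formulas of Corollary \ref{C1} except the one for $\gamma_n$.

\smallskip
{\em The gap lengths for $s\le1/2$.} Now $P_k=Q_k=u_k$. Let $n=n_j$, so that $e_n\lesssim n^{-3s}$. We have $\varepsilon_n^5\lesssim n^{-5s}+n^{-2}$. By Lemma \ref{L4}, replacing $\theta(\zeta_n)$ by $n\pi$ in $K^\pm$ costs $O(n^{-2s}\Sigma_n)=O(n^{-5s})$. Hence
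\[
b^\pm(\zeta_n)=\frac1{4\pi^2}\sum_{k,m\ne n}\frac{u_ku_{k+m-n}u_m}{(n-k)(n-m)}+O(n^{-3s-\epsilon_0}).
\]
The term $k=m=n-1$ of the sum is $\rho_j^3$. A negative term has, up to symmetry, $2\le k<n<m$. Then $m\ge4n-2$ and $k+m-n\ge3n$. By Cauchy--Schwarz in $m$, the negative terms add up to $O(\xi_nn^{-2s-1})=O(n^{-3s-1})$. So $|b^\pm(\zeta_n)|\gtrsim\rho_j^3$, and \eqref{gap} gives
\[
\gamma_n-2|u_n|=\gamma_n\gtrsim j^{-3}n^{-3s}.
\]

\smallskip
{\em Corollary \ref{C1} for $s>1/2$.} Put $q_l=\widehat{\varphi_1\varphi_2}(l)=\sum_ku_kv_{k+l}$. Then $q_l\ge0$, $q_1\ge\rho_1^2$, and $\hat\chi(l)=-q_l/(\pi l)$ for $l\ne0$. At $n=n_j$, formula \eqref{first} gives
\begin{equation}\label{vstar}
\begin{aligned}
v_n^*&=\frac1{2\pi^2n}\sum_{l\ne0}\frac{q_lv_{n-l}}l+O(n^{-s-2})\\
&=\frac{(q_1+q_2/2)\,\rho_j}{2\pi^2n}+O(n^{-s-2}).
\end{aligned}
\end{equation}
Here we used that all other nonzero terms have $|l|\ge n/2$ and that $\varphi_1\varphi_2\in H^s$. Since $u_n^*=\overline{v_n^*}$ and $3s>s+1$, Theorem \ref{T2}(ii) and \eqref{spike} yield
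\[
\gamma_n\gtrsim\frac{\rho_j}n,\qquad
\mu_n-\nu_n\gtrsim\rho_j^2+\frac{\rho_j}n,\qquad
\lambda_n^+-\nu_n\gtrsim\rho_j^2+\frac{\rho_j}n.
\]
As $u_n=v_n=0$, this settles the formula for $\mu_n$ and those on $H^s_r$.

For the periodic eigenvalues on $H^s_c$, change the potential by setting $u_{n_j}=\rho_j$ for all $j$, keeping all other coefficients. Then \eqref{vstar} still holds at $n=n_j$, and $u_n^*=\rho_j+O(n^{-s-1})$. By Theorem \ref{T2}(i), $|\gamma_n|\gtrsim\rho_jn^{-1/2}$, although $u_nv_n=0$. So one of the two remainders is at least a constant times $j^{-1}n^{-s-1/2}$ in modulus. This completes (i).

\smallskip
{\em Item (iii).} For large $n$ put $\rho=n^{-s}$. Consider the potential whose only nonzero coefficients are $u_k=v_k=\rho$ for $k=n-1,n-2$. These potentials form a bounded subset of $H^s_r$.

Apply Sections \ref{S2} and \ref{S3} first with $\min(s,1/2)$ in place of $s$, so that $N=0$. Then $\varepsilon_n\lesssim\rho$, $e_n\lesssim\rho^3$ and $b^\pm(\zeta_n)=(1+o(1))\rho^3/(4\pi^2)$. By \eqref{gap},
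\[
\gamma_n=(1+o(1))\frac{\rho^3}{2\pi^2}.
\]
If $s\le1/2$, then $u_n^*=0$ and we are done. Otherwise return to the original $N\ge1$ and take $\lambda=\nu_n$. The $\alpha_k,\beta_k$ are trigonometric polynomials of degree $O(n)$. By induction and Bernstein's inequality, $\beta_k-(i\partial_x)^{k-1}\varphi_1=O(\rho^3n^{k-3})$ in the supremum norm, and likewise for $\alpha_k$. In that norm it follows that $\alpha,\beta=O(\rho/n)$, $f_j=O(\rho)$, $g_j=O(\rho^2/n)$ and
\[
\psi_1=\omega(0,\lambda)(2\lambda)^{-N}(i\partial_x)^N\varphi_1+O(\rho^3/n).
\]
Since $u_n=0$, we get $u_n^*=O(\rho^3/n)$. Hence $n^{3s}(\gamma_n-2|u_n^*|)\to1/(2\pi^2)$ along this family.
\end{proof}

\begin{rem}
Changing or adding finitely many powers of $1/n$ in \eqref{nu} does not improve the exponent $2s$. For the first potential above, Lemma \ref{L4} and \eqref{gap} give $\tau_n-\nu_n=O(n^{-2s-\epsilon_0})$ along $n=2n_j$. A polynomial in $1/n$ that is $O(n^{-2s-\epsilon})$ along this sequence is so for all $n$, and therefore cannot cancel \eqref{spike}.
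\end{rem}

\section{Appendix A: Estimates of sums}
\begin{lem}\label{LA}
Under the conditions \eqref{t} the following holds uniformly.
\begin{itemize}
\item[(i)] $\varepsilon_n^2=\ell^p_n/|n|^{2s}+\iota\,O(|n|^{-2N-2t})$. Moreover,
\[
\varepsilon_n\to0,\qquad \varepsilon_n^2=\ell^{2p}_n/|n|^s,\qquad \varepsilon_n^5=\ell^2_n/|n|^{3s}.
\]
\item[(ii)] $\xi_n=\ell^{2p}_n/|n|^s$.
\item[(iii)] If $\sigma>0$, then $\Sigma_n=\ell^p_n/|n|^{2s}$ and $\Sigma_n=\ell^2_n/|n|^{3s}$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) and (ii) we split the sum over $k$ into the low range $|k|<|n|/2$, the high range $|k|>2|n|$, and the middle range.

(i) Consider $\sum_kw_k^2\jb{n-k}^{-2t}$, and note that $2tp>(4t-1)p>1$. The middle range is bounded by a constant times $|n|^{-2\sigma}$ times the convolution of $W^2\in\ell^1$ with $\jb\cdot^{-2t}\in\ell^p$. The high range is $O(|n|^{-2\sigma-2t})$, because $\sigma+t>0$. The low range is $O(|n|^{-2\sigma-2t})$ if $\sigma\le0$ and $O(|n|^{-2t})$ if $\sigma>0$. This proves the first formula.

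The last two formulas follow from the first, since
\begin{gather*}
s-2N-2t\le\tfrac12-2t<-\tfrac1{2p},\\
3s-5N-5t\le\tfrac32-5t<-\tfrac12.
\end{gather*}
For $s>0$ the first formula also shows that $\varepsilon_n\to0$ uniformly. For $s=0$ the $\varepsilon_n$ are equicontinuous seminorms of $\varphi\in H^0_c$. They tend to zero pointwise, hence uniformly on compact sets.

(ii) In the middle range use $\ell^2*\ell^q\subset\ell^{2p}$ with $1/q=1/2+1/(2p)<1$. By Cauchy--Schwarz and $-1/2<\sigma\le1/2$, the other two ranges contribute $O(|n|^{-s-1/2}\log^{1/2}|n|)$ to $\xi_n$. This is $\ell^{2p}_n/|n|^s$.

(iii) The sequence $w$ is bounded, so $\Sigma_n\lesssim\xi_n^2$, which gives the first claim. For the second put
\[
x_{jl}=\frac{|n|^3}{\jb{n+j}\jb{n+j+l}\jb{n+l}}.
\]
By Cauchy--Schwarz,
\[
|n|^{6s}\Sigma_n^2\le\Big(\sum_{j,l}\frac{x_{jl}^{2\sigma}}{\jb j^2\jb l^2}\Big)\Big(\sum_{j,l}W_{n+j}^2W_{n+j+l}^2W_{n+l}^2\Big).
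\]
The sum of the second factor over $n\in\mathbb Z$ is $\|W\|_{\ell^2}^6$. As $x^{2\sigma}\le1+x$, it suffices to bound $\sum_{j,l}x_{jl}\jb j^{-2}\jb l^{-2}$ independently of $n$. If $|j|,|l|\le|n|/4$, then $x_{jl}\lesssim1$. The terms with $|l|>|n|/4$ contribute at most a constant times
\[
|n|\sum_j\frac1{\jb j^2\jb{n+j}}\sum_l\frac1{\jb{n+l}\jb{n+j+l}}\lesssim|n|\sum_j\frac1{\jb j^2\jb{n+j}}\lesssim1.
\]
The terms with $|j|>|n|/4$ are symmetric.
\end{proof}

\section{Appendix B: An auxiliary lemma}
\begin{lem}\label{LB}
Fix $\varrho>0$. Let $B^\pm$ be analytic on $|y|<\varrho$ with $|B^\pm|\le e$. If $e$ is small enough, then $y^2-B^+(y)B^-(y)$ has exactly two zeros $y_1,y_2$, and
\begin{gather*}
y_1+y_2=O(e^2),\\
(y_1-y_2)^2=4\big(B^+(0)+O(e^3)\big)\big(B^-(0)+O(e^3)\big).
\end{gather*}
The constants depend only on $\varrho$.
\end{lem}

\begin{proof}
Every zero satisfies $|y|\le e$, and there are two by Rouch\'e's theorem. Put $m=(y_1+y_2)/2$ and $g=(y_1-y_2)/2$. Let $B_0^\pm+B_1^\pm(y-m)$ interpolate $B^\pm$ at $y_1,y_2$, to first order if $y_1=y_2$. Cauchy's estimates give $B_1^\pm=O(e)$ and $B_0^\pm=B^\pm(m)+O(e^3)$.

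Replacing $B^\pm$ by their interpolants in $y^2-B^+B^-$ yields a quadratic polynomial with the zeros $y_1,y_2$. It therefore equals $(1-B_1^+B_1^-)\big((y-m)^2-g^2\big)$. Comparing coefficients,
\[
2m=B_0^+B_1^-+B_1^+B_0^-,\qquad (1-B_1^+B_1^-)g^2=B_0^+B_0^--m^2.
\]
Thus $m=O(e^2)$ and $B_0^\pm=B^\pm(0)+O(e^3)$. By symmetry assume $|B_0^+|\ge|B_0^-|$. Then $m=O(e|B_0^+|)$, and the second identity gives $g^2=B_0^+\big(B_0^-+O(e^3)\big)$.
\end{proof}

\end{document}
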